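\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theor1}{Theorem 1}
\newtheorem*{theor2}{Theorem 2}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}

\title{Diagonal $F$-thresholds of determinantal rings and Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The diagonal $F$-threshold of a graded ring of characteristic $p$ compares the ordinary powers and the Frobenius powers of its maximal ideal. We consider the ring of $m\times n$ matrices of rank at most $r$, where $m\ge n$. We prove that the threshold is $rm$ for the rings defined by maximal minors in every characteristic, and for all ranks if $m>2n$ and $p$ is large. We also prove that the threshold of the Pl\"ucker ring of $\Gr(k,n)$ is $n$ if $p\ge n-2$, and extend this to all cominuscule flag varieties. In each case, we find the exact top degree of the quotient by every Frobenius power of the maximal ideal.
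\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a standard graded algebra over a field of characteristic $p>0$, with homogeneous maximal ideal $\m$. For $q=p^e$, let $\nu_R(q)$ be the top degree of $R/\m^{[q]}$. The \emph{diagonal $F$-threshold} of $R$ is $c(R)=\lim_{q\to\infty}\nu_R(q)/q$. The theory of $F$-thresholds was begun by Musta\c{t}\u{a}--Takagi--Watanabe \cite{MTW} for regular rings, and continued by Huneke--Musta\c{t}\u{a}--Takagi--Watanabe \cite{HMTW} in connection with tight closure and multiplicities. The limit always exists by De Stefani--N\'u\~nez-Betancourt--P\'erez \cite{DNP}. If $R$ is $F$-pure, then $c(R)\ge -a(R)$, where $a(R)$ is the $a$-invariant \cite{DN}. Sharp upper bounds are harder to obtain. The rings for which $c(R)$ has been computed include:
\begin{enumerate}
\item[(i)] toric rings \cite{Hir}, in particular Hibi rings \cite{CM},
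\item[(ii)] binomial hypersurfaces \cite{MOY},
\item[(iii)] determinantal hypersurfaces, which we discuss below.
\end{enumerate}

For $m\ge n>r\ge1$, let $R_{m,n,r}$ be the coordinate ring of the variety of $m\times n$ matrices of rank at most $r$. Its $a$-invariant is $-rm$. The problem of computing $c(R_{m,n,r})$ was taken up by Betti--Moscariello--Romeo--Singh \cite{BMRS}. They gave an upper bound in the case $r=n-1$ of maximal minors, obtained $c=-a$ for $3\times3$ and $4\times4$ matrices, and conjectured that this equality persists. We understand that the hypersurface case $m=n=r+1$ has also been treated by Betti--Raicu--Romeo--Singh, by means of a vanishing theorem on flag varieties, and we claim no priority for that case. Our first result covers maximal minors of every format, and minors of every size for sufficiently rectangular matrices.

\begin{theor1}[Theorem \ref{t:det}]
Set $d=r(n-r)$. The equalities $\nu_{R_{m,n,r}}(q)=rm(q-1)$ for all $q$, and $c(R_{m,n,r})=rm$, hold in each of the following cases:
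\begin{enumerate}
\item $r=n-1$, with $m$ and $p$ arbitrary;
\item $m>n+2\sqrt d$ and $p\ge 8d+2$;
\item $m$ is sufficiently large in terms of $n$, with $p$ arbitrary.
\end{enumerate}
\end{theor1}

Since $4d\le n^2$, part (2) applies to every $r$ once $m>2n$ and $p\ge2n^2+2$.

Our second result concerns the algebra generated by the maximal minors, that is, the Pl\"ucker ring of a Grassmannian. The closest earlier work that we know is due to Raedschelders--\v{S}penko--Van den Bergh \cite{RSV}, who decomposed the Frobenius pushforwards of the Pl\"ucker ring of $\Gr(2,n)$. Our argument needs no such decomposition, and applies uniformly to all cominuscule flag varieties.

\begin{theor2}[Theorem \ref{t:comin}]
Let $R$ be the homogeneous coordinate ring of a cominuscule flag variety $G/P$ in its minimal embedding, $\iota$ the Fano index of $G/P$, and $h$ the Coxeter number of $G$. If $p\ge h-2$, then $\nu_R(q)=\iota(q-1)$ for all $q$. In particular, the Pl\"ucker ring of $\Gr(k,n)$ has diagonal $F$-threshold $n$ whenever $p\ge n-2$.
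\end{theor2}

In both proofs, we first reduce to $q=p$. We then filter a Frobenius pushforward so that products and cohomology of the graded pieces can be read off from their highest weights. Such filtrations come from the representation theory of Frobenius kernels \cite{Jan}, and were used to study Frobenius pushforwards on flag varieties in, for example, \cite{HKR}. We control the highest weights by the Weyl group symmetry of each piece.

Theorem 1 does not cover all determinantal rings. For $2\le r\le n-2$, we leave open the nearly square formats, and small primes when $m$ is not large. For nearly square formats and large $p$, we obtain an upper bound which is asymptotically sharp when $r$ or $n-r$ is fixed (Corollary \ref{c:bound}).

The plan of the paper is the following. Section 2 contains the reduction to $q=p$. Section 3 collects what we need about Frobenius kernels. In Section 4, we turn the problem for determinantal rings into a vanishing problem on a Grassmannian. Theorems 1 and 2 are proved in Section 5, where we also compare Theorem 2 with the bound given by a toric degeneration. Section 6 shows by an example where our argument stops for square matrices.

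\section{Basic definitions on diagonal $F$-thresholds}

The number $\nu_R(q)$ is unchanged by extending the base field, so we work over an algebraically closed field $\Bbbk$ of characteristic $p$. Let $R=\bigoplus_{j\ge0}R_j$ be a standard graded $\Bbbk$-algebra, and $\m^{[q]}$ the ideal generated by the $q$-th powers of the elements of $R_1$.

\begin{defi}
We set $\nu_R(q)\coloneqq\max\{j\mid R_j\not\subseteq\m^{[q]}\}$ and $c(R)\coloneqq\lim_{q\to\infty}\nu_R(q)/q$.
\end{defi}

If $R'$ is a graded quotient of $R$, then
\begin{equation}\label{eq:quot}
\nu_{R'}(q)\le\nu_R(q).
\end{equation}

\begin{ex}\label{ex:lower}
A polynomial ring in $D$ variables has $\nu(q)=D(q-1)$. Setting the last $n-r$ columns equal to zero maps $R_{m,n,r}$ onto a polynomial ring in $rm$ variables. Hence $\nu_{R_{m,n,r}}(q)\ge rm(q-1)$.
\end{ex}

\begin{lem}\label{l:reduction}
If $\nu_R(p)\le D(p-1)$, then $\nu_R(q)\le D(q-1)$ for all $q=p^e$.
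\end{lem}

\begin{proof}
By the graded Nakayama lemma, $R$ is generated over its subring of $p$-th powers by forms of degree at most $D(p-1)$. Iterating, we see that $R$ is spanned by products
\[f_0f_1^{p}\cdots f_{e-1}^{p^{e-1}}g^{q}\]
of forms with $\deg f_i\le D(p-1)$. If such a product has degree greater than $D(q-1)$, then $\deg g>0$, and the product lies in $\m^{[q]}$.
\end{proof}

\section{Flag varieties and Frobenius kernels}

This section fixes notation and states the results we use from \cite{Jan}. Let $G$ be a simply connected simple algebraic group, $\Phi^+$ a set of positive roots, $\rho$ their half sum, and $B$ the Borel subgroup corresponding to the negative roots. Let $P\supseteq B$ be a parabolic subgroup with Levi factor $L$. Write $\Phi_L^+$ for the positive roots of $L$, and put $\Phi_P\coloneqq\Phi^+\setminus\Phi_L^+$. For a $P$-module $N$, the cohomology of the associated bundle is denoted by $H^i(G/P,N)$. For a weight $\mu$, we abbreviate $H^i(G/B,\mu)$ to $H^i(\mu)$. The simple modules of highest weight $\mu$ for $G$ and for $L$ are denoted by $L(\mu)$ and $E(\mu)$, respectively.

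\begin{thm}[{see \cite[II.4.5, II.5.5, II.5.6]{Jan} and \cite{RR}}]\label{t:standard}
The following hold.
\begin{enumerate}
\item If $\mu$ is dominant, then $H^i(\mu)=0$ for $i>0$.
\item If $\mu,\mu'$ are dominant, then $H^0(\mu)\otimes H^0(\mu')\to H^0(\mu+\mu')$ is surjective.
\item If $|\langle\mu+\rho,\beta^\vee\rangle|\le p$ for all $\beta\in\Phi^+$, then $H^i(\mu)=0$ unless $i$ is the number of $\beta\in\Phi^+$ with $\langle\mu+\rho,\beta^\vee\rangle<0$.
\item If $\mu$ is dominant for $L$ and $\langle\mu+\rho,\gamma^\vee\rangle\le p$ for all $\gamma\in\Phi_L^+$, then $E(\mu)=\ind_B^P\mu$. Consequently, $H^i(G/P,E(\mu))=H^i(\mu)$ for all $i$.
\end{enumerate}
\end{thm}

Let $G_1$ be the first Frobenius kernel of $G$, and let $M^{[1]}$ denote the Frobenius twist of a module $M$. We set
\[Z(N)\coloneqq\ind_P^{G_1P}N,\qquad \Gamma^i\coloneqq R^i\ind_{G_1P}^G.\]
Geometrically, $Z$ is the Frobenius pushforward of homogeneous bundles.

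\begin{prop}[{see \cite[I.6.11 and Chapter II.9]{Jan}}]\label{p:G1}
Let $N$ be a finite-dimensional $P$-module.
\begin{enumerate}
\item We have $\Gamma^i(Z(N))=H^i(G/P,N)$. The weights of $Z(N)$ are the weights $\eta-\sum_{\beta\in\Phi_P}a_\beta\beta$, where $\eta$ is a weight of $N$ and $0\le a_\beta\le p-1$.
\item Every simple $G_1P$-module has the form $L(\lambda)\otimes E(\mu)^{[1]}$, where $\lambda$ is a $p$-restricted dominant weight and $\mu$ is dominant for $L$.
\item We have $\Gamma^i(L(\lambda)\otimes E(\mu)^{[1]})=L(\lambda)\otimes H^i(G/P,E(\mu))^{[1]}$.
\end{enumerate}
\end{prop}

These statements are usually given for $P=B$, and the same proofs apply. Namely, (1) holds because $G_1P/P$ is the Frobenius kernel of the unipotent group with roots $\Phi_P$. Part (2) follows by applying $\operatorname{Hom}_{G_1}(L(\lambda),-)$, and (3) is the tensor identity.

\begin{lem}\label{l:symmetry}
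Let $L(\lambda)\otimes E(\mu)^{[1]}$ be a composition factor of $Z(N)$. Then $w\lambda+p\mu$ is a weight of $Z(N)$ for every element $w$ of the Weyl group of $G$. In particular, $p\mu$ lies in the convex hull of the weights of $Z(N)$.
\end{lem}

\begin{proof}
Each $w\lambda$ is a weight of $L(\lambda)$, and their average is zero.
\end{proof}

\section{Determinantal rings}

In this section, we express $R_{m,n,r}/\m^{[p]}$ through bundles on a Grassmannian. Let $V$ and $W$ be vector spaces of dimensions $m$ and $n$. Put $s\coloneqq n-r$ and $d\coloneqq rs$. Let $X$ be the Grassmannian of rank $r$ quotients of $W$. It has dimension $d$, and carries the tautological sequence
\[0\to\cR\to W\otimes\cO_X\to\cQ\to0.\]
We write $\cO(1)\coloneqq\det\cQ$ and $\cS\coloneqq\Sym(V\otimes\cQ)$. In every characteristic,
\begin{equation}\label{eq:kempf}
H^0(X,\cS)=R_{m,n,r},\qquad H^i(X,\cS)=0\quad(i>0);
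\end{equation}
see \cite[Chapter 6]{Wey}.

Let $F$ be the Frobenius morphism of $X$. Taking $p$-th powers gives an $\cO_X$-linear map $F^*(V\otimes\cQ)\to\cS$. Let $\cT=\bigoplus_t\cT_t$ be the quotient of $\cS$ by the ideal generated by the image. Locally, $\cT$ is a truncated polynomial algebra in $rm$ variables. Its top degree is $rm(p-1)$, and its top component is $\det(V\otimes\cQ)^{\otimes(p-1)}\simeq\cO(m(p-1))$. Multiplication is a perfect pairing into this component, so that
\begin{equation}\label{eq:duality}
\cT_{rm(p-1)-t}\simeq\cT_t^\vee(m(p-1)).
\end{equation}
For $1\le i\le d$, define
\[\cN_i\coloneqq\textstyle\bigwedge^iF^*(V\otimes\cR)\otimes\cT_{ip-1}^\vee(m(p-1)).\]

\begin{prop}\label{p:criterion}
If $H^i(X,\cN_i)=0$ for $1\le i\le d$, then $\nu_{R_{m,n,r}}(q)=rm(q-1)$ for all $q$.
\end{prop}

\begin{proof}
Let $\mathcal K_\bullet$ be the graded Koszul complex over $\cS$ on the $p$-th powers of a basis of $V\otimes W$. By \eqref{eq:kempf}, its zeroth hypercohomology is $R_{m,n,r}/\m^{[p]}$. The map $F^*(V\otimes W\otimes\cO_X)\to\cS$ defining this complex kills $F^*(V\otimes\cR)$, and sends a local basis of $F^*(V\otimes\cQ)$ to a regular sequence. Hence the homology sheaves in internal degree $j$ are
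\[\mathcal H_i(\mathcal K_\bullet)_j=\textstyle\bigwedge^iF^*(V\otimes\cR)\otimes\cT_{j-ip}.\]
Take $j=rm(p-1)+1$. This sheaf is then zero for $i=0$, and it is $\cN_i$ for $1\le i\le d$ by \eqref{eq:duality}. The hypercohomology spectral sequence filters $(R_{m,n,r}/\m^{[p]})_j$ by subquotients of the groups $H^i(X,\cN_i)$, $1\le i\le d$. So this component vanishes, and therefore so do all higher ones. We conclude by Lemma \ref{l:reduction} and Example \ref{ex:lower}.
\end{proof}

\section{Main results}

We state the two theorems in Section \ref{ss:statement}, and prove them in Sections \ref{ss:det} and \ref{ss:comin}. Section \ref{ss:toric} treats the comparison with toric degenerations.

\subsection{Statements and applications}\label{ss:statement}

\begin{thm}\label{t:det}
Let $m\ge n>r\ge1$ and $d=r(n-r)$. Then $\nu_{R_{m,n,r}}(q)=rm(q-1)$ for all $q$ in each of the following cases:
\begin{enumerate}
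\item $r=n-1$;
\item $m>n+2\sqrt d$ and $p\ge8d+2$;
\item $m\ge m_0(n)$, where $m_0(n)$ is a constant independent of $p$.
\end{enumerate}
\end{thm}

\begin{cor}\label{c:bound}
If $p\ge8d+2$, then for all $m\ge n$ we have
\[rm\le c(R_{m,n,r})\le r\cdot\max\{m,\ n+\lfloor2\sqrt d\rfloor+1\}.\]
\end{cor}

\begin{proof}
Let $m'$ be the maximum above. Then $R_{m,n,r}$ is a quotient of $R_{m',n,r}$. Apply \eqref{eq:quot}, Theorem \ref{t:det} (2), and Example \ref{ex:lower}.
\end{proof}

Now let $\alpha$ be a simple root which has coefficient $1$ in the highest root, $\varpi$ the corresponding fundamental weight, and $P$ the corresponding maximal parabolic subgroup. The variety $G/P$ is called \emph{cominuscule}. Its Fano index $\iota$ is given by $\sum_{\beta\in\Phi_P}\beta=\iota\varpi$. The ring $\bigoplus_{j\ge0}H^0(j\varpi)$ is standard graded by Theorem \ref{t:standard} (2).

\begin{thm}\label{t:comin}
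Let $G/P$ be cominuscule, $R=\bigoplus_{j\ge0}H^0(j\varpi)$, and $h$ the Coxeter number of $G$. If $p\ge h-2$, then $\nu_R(q)=\iota(q-1)$ for all $q$.
\end{thm}

Apart from quadrics, the resulting values are the following.
\begin{center}
\begin{tabular}{|c|c|c|}\hline
$G/P$ & $c(R)$ & characteristic\\ \hline
Grassmannian $\Gr(k,n)$ & $n$ & $p\ge n-2$\\
Lagrangian Grassmannian $\mathrm{LG}(n,2n)$ & $n+1$ & $p\ge2n-2$\\
spinor variety $\mathrm{OG}(n,2n)$ & $2n-2$ & $p\ge2n-4$\\
Cayley plane & $12$ & $p\ge11$\\
Freudenthal variety & $18$ & $p\ge17$\\ \hline
\end{tabular}
\end{center}

\subsection{Proof of Theorem \ref{t:det}}\label{ss:det}

We verify the hypothesis of Proposition \ref{p:criterion} in each case.

\begin{lem}\label{l:maximal}
If $r=n-1$, then $H^i(X,\cN_i)=0$ for $1\le i\le n-1$.
\end{lem}

\begin{proof}
Here $X$ is the projective space of lines in $W$, and $\cR\simeq\cO(-1)$. Set
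\[t\coloneqq ip-1,\qquad \ell\coloneqq m(p-1)-ip+n.\]
By Serre duality, $H^i(X,\cN_i)$ is dual to a direct sum of copies of
\[H\coloneqq H^{n-1-i}(X,\cT_t\otimes\cR^{\otimes\ell}).\]
This is a $GL(W)$-module on which scalars act with weight $t+\ell$. Since $m\ge n$, we have $t+\ell\ge np-1$.

Choose a basis $e_1,\dots,e_n$ of $W$, with dual basis $y_1,\dots,y_n$. Let $\mathbb G_m$ act with weight $1$ on $e_1,\dots,e_i$ and with weight $0$ on the other basis vectors. Suppose that $H\ne0$. The character of $H$ is symmetric, so the average of its $\mathbb G_m$-weights is
\begin{equation}\label{eq:average}
\frac{i(t+\ell)}{n}\ge ip-\frac in>t.
\end{equation}

On the other hand, put $U_j\coloneqq\{y_j\ne0\}$ and $U\coloneqq\bigcup_{j>i}U_j$. The complement of $U$ has codimension $n-i$. Local cohomology of a vector bundle along it therefore vanishes in degree $n-1-i$, and $H$ embeds in $H^{n-1-i}(U,\cT_t\otimes\cR^{\otimes\ell})$. We compute the latter by the \v{C}ech complex of the cover $\{U_j\}_{j>i}$.

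The functions on every intersection of these open sets have weights at most $0$. On $U_j$, the bundle $\cR$ is generated by $\sum_a(y_a/y_j)e_a$, which has weight $0$. The bundle $\cQ$ has the basis $\{e_a\}_{a\ne j}$, so $\cT_t$ has a monomial basis with weights at most $t$. Thus all weights of the \v{C}ech complex, and hence of $H$, are at most $t$. This contradicts \eqref{eq:average}.
\end{proof}

For general $r$, we need a counting lemma.

\begin{lem}\label{l:count}
Let $u_1,\dots,u_s,v_1,\dots,v_r$ be nonnegative real numbers with $\sum_bu_b\le i$ and $\sum_av_a<i$. Then fewer than $i$ pairs $(a,b)$, with $1\le a\le r$ and $1\le b\le s$, satisfy
\[u_b+v_a\ge a+b+2\sqrt{rs}.\]
\end{lem}

\begin{proof}
Put $\theta\coloneqq\sqrt{rs}$. Each such pair satisfies $a\le u_b-\theta$ or $b\le v_a-\theta$. Fix $b$, and suppose that exactly $k\ge1$ indices $a$ satisfy the first inequality. Then $k\le r$ and $u_b\ge k+\theta$, which gives $k\le ru_b/(r+\theta)$. The second inequality is treated in the same way. Hence the number of pairs is at most
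\[\frac r{r+\theta}\sum_bu_b+\frac s{s+\theta}\sum_av_a<i\left(\frac{\sqrt r}{\sqrt r+\sqrt s}+\frac{\sqrt s}{\sqrt r+\sqrt s}\right)=i.\qedhere\]
\end{proof}

\begin{lem}\label{l:rectangular}
If $m>n+2\sqrt d$ and $p\ge8d+2$, then $H^i(X,\cN_i)=0$ for $1\le i\le d$.
\end{lem}

\begin{proof}
Put $g\coloneqq(m-n)(p-1)/p$. Since $(m-n)^2\ge4d+1$, we have
\begin{equation}\label{eq:g}
g^2\ge(4d+1)(1-2/p)\ge4d.
\end{equation}
Write $X=G/P$ with $G=SL(W)$. We represent weights by vectors in $\mathbb Z^n$ modulo $(1,\dots,1)$, so that $\cQ$ has weights $\varepsilon_1,\dots,\varepsilon_r$ and $\cR$ has weights $\varepsilon_{r+1},\dots,\varepsilon_n$. Let $N_i$ be the $P$-module corresponding to $\cN_i$.

By Proposition \ref{p:G1} (1), every weight $\eta$ of $Z(N_i)$ can be written as
\begin{equation}\label{eq:weights}
\eta_{r+1-a}=m(p-1)-pv_a-\sum_{b=1}^sc_{ab},\qquad
\eta_{r+b}=pu_b+\sum_{a=1}^rc_{ab},
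\end{equation}
for $1\le a\le r$ and $1\le b\le s$, with real numbers satisfying
\[u_b,v_a\ge0,\qquad\sum_bu_b=i,\qquad\sum_av_a=i-\frac1p,\qquad0\le c_{ab}\le p-1.\]
These conditions define a convex set. Let $L(\lambda)\otimes E(\mu)^{[1]}$ be a composition factor of $Z(N_i)$. By Lemma \ref{l:symmetry}, the weight $p\mu$ also has the form \eqref{eq:weights}. It follows that
\begin{gather}
\mu_1-\mu_r\le i+s-1,\qquad\mu_{r+1}-\mu_n\le i+r-1,\label{eq:levi}\\
\mu_{r+b}-\mu_{r+1-a}\le u_b+v_a-g.\label{eq:cross}
\end{gather}

Note that $n\le d+1$. By \eqref{eq:levi}, we have $\langle\mu+\rho,\gamma^\vee\rangle\le d+n-2\le p$ for all $\gamma\in\Phi_L^+$. In view of Theorem \ref{t:standard} (4) and Proposition \ref{p:G1}, it is enough to show that $H^i(\mu)=0$. If $\mu$ is dominant, this is Theorem \ref{t:standard} (1).

Otherwise, $\mu_r<\mu_{r+1}$. Then \eqref{eq:levi} and \eqref{eq:cross} give
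\[-2d\le\langle\mu+\rho,\beta^\vee\rangle\le2d+2n-4\le4d\qquad(\beta\in\Phi^+),\]
so Theorem \ref{t:standard} (3) applies. The positive roots on which $\mu+\rho$ is negative are the roots $\varepsilon_{r+1-a}-\varepsilon_{r+b}$ with $\mu_{r+b}-\mu_{r+1-a}\ge a+b$. By \eqref{eq:g} and \eqref{eq:cross}, each such pair satisfies $u_b+v_a\ge a+b+2\sqrt d$. Lemma \ref{l:count} shows that there are fewer than $i$ of them. Hence $H^i(\mu)=0$.
\end{proof}

Lemmas \ref{l:maximal} and \ref{l:rectangular} prove parts (1) and (2). For part (3), fix $n$. By part (2), only finitely many pairs $(r,p)$ remain, so we fix one of them. A basis of $V$ splits $\cN_i(-m(p-1))$ into bundles
\[\bigotimes_{j=1}^m\Bigl(\textstyle\bigwedge^{i_j}F^*\cR\otimes T_{t_j}(\cQ)^\vee\Bigr),\qquad\sum_ji_j=i,\quad\sum_jt_j=ip-1,\]
where $T_t(\cQ)$ is the degree $t$ part of $\Sym\cQ$ modulo $p$-th powers. Since $i\le d$, these bundles belong to a finite list which does not depend on $m$. Serre vanishing now gives $H^i(X,\cN_i)=0$ for all large $m$. This proves Theorem \ref{t:det}.

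\subsection{Proof of Theorem \ref{t:comin}}\label{ss:comin}

We begin with the lower bound, which is the standard one. The canonical bundle of $G/P$ is $\cO(-\iota)$. Duality for the $e$-th Frobenius therefore gives additive maps
\[\operatorname{Tr}\colon R_{\iota(q-1)+qj}\to R_j\qquad(j\in\mathbb Z)\]
with $\operatorname{Tr}(f^qg)=f\operatorname{Tr}(g)$. As $G/P$ is Frobenius split \cite{MR}, some $\sigma\in R_{\iota(q-1)}$ has $\operatorname{Tr}(\sigma)=1$. Every element of $\m^{[q]}$ of this degree has trace in $R_1R_{-1}=0$. Hence $\sigma\notin\m^{[q]}$, and $\nu_R(q)\ge\iota(q-1)$.

For the upper bound, set $j_0\coloneqq(\iota-1)(p-1)$.

\begin{lem}\label{l:dominant}
Let $L(\lambda)\otimes E(\mu)^{[1]}$ be a composition factor of $Z(j_0\varpi)$. Then $\mu$ is dominant for $G$, and $\langle\mu+\rho,\gamma^\vee\rangle\le h-2$ for all $\gamma\in\Phi_L^+$.
\end{lem}

\begin{proof}
For $\beta\in\Phi_P$, we have $\langle\beta,\alpha^\vee\rangle\ge0$, because otherwise $\beta+\alpha$ would be a root in which $\alpha$ has coefficient $2$. By Proposition \ref{p:G1} (1), every weight $\eta$ of $Z(j_0\varpi)$ thus satisfies
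\[\langle\eta,\alpha^\vee\rangle\ge j_0-(p-1)\iota=-(p-1).\]
By Lemma \ref{l:symmetry}, we may take $\eta=s_\alpha\lambda+p\mu$. This gives
\[p\langle\mu,\alpha^\vee\rangle\ge\langle\lambda,\alpha^\vee\rangle-(p-1)>-p.\]
Hence $\langle\mu,\alpha^\vee\rangle\ge0$. Since $\mu$ is already dominant for $L$, it is dominant for $G$.

For the second assertion, we may assume that $\gamma^\vee$ is dominant for $L$, since passing to its $L$-dominant conjugate does not decrease $\langle\mu+\rho,\gamma^\vee\rangle$. The sum of the roots in $\Phi_P$ is orthogonal to $\gamma$, so
\[n_\gamma\coloneqq\sum_{\beta\in\Phi_P}\max\{0,-\langle\beta,\gamma^\vee\rangle\}=\frac12\sum_{\beta\in\Phi_P}|\langle\beta,\gamma^\vee\rangle|.\]
This integer is positive because $\Phi_P$ spans the weight space. Moreover,
\[n_\gamma+\langle\rho,\gamma^\vee\rangle=\frac12\sum_{\beta\in\Phi^+}|\langle\beta,\gamma^\vee\rangle|\le h-1,\]
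as the middle term is the height of the $G$-dominant conjugate of $\gamma^\vee$. Applying Proposition \ref{p:G1} (1) to the weight $\lambda+p\mu$, we get $p\langle\mu,\gamma^\vee\rangle\le(p-1)n_\gamma$. Thus $\langle\mu,\gamma^\vee\rangle\le n_\gamma-1$, and the assertion follows.
\end{proof}

The space $A\coloneqq\Gamma^0(p\varpi)$ consists of the $p$-th powers of the elements of $R_1$. For a $G_1P$-module $M$, pointwise multiplication of functions on $G$ gives a natural map
\[\psi_M\colon\Gamma^0(M)\otimes A\to\Gamma^0(M\otimes p\varpi).\]
Call $M$ \emph{good} if $\Gamma^1(M)=0$ and $\psi_M$ is surjective.

An extension of good modules is good. Indeed, let $0\to M'\to M\to M''\to0$ be exact with $M'$ and $M''$ good. Then $\Gamma^1(M)=0$. The sources of the three maps $\psi$ form a short exact sequence, and their targets form a left exact sequence. So $\psi_M$ is surjective by the snake lemma.

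Let $M=L(\lambda)\otimes E(\mu)^{[1]}$ be a composition factor of $Z(j_0\varpi)$. Since $p\ge h-2$, Lemma \ref{l:dominant} allows us to apply Theorem \ref{t:standard} (4) to $\mu$ and to $\mu+\varpi$. Then $\Gamma^1(M)=L(\lambda)\otimes H^1(\mu)^{[1]}$, and $\psi_M$ is the identity of $L(\lambda)$ tensored with the Frobenius twist of
\[H^0(\mu)\otimes H^0(\varpi)\to H^0(\mu+\varpi).\]
As $\mu$ is dominant, $M$ is good by Theorem \ref{t:standard} (1) and (2).

Therefore $Z(j_0\varpi)$ is good. By the tensor identity, $Z(j_0\varpi)\otimes p\varpi=Z((j_0+p)\varpi)$, and the corresponding map $\psi$ is the multiplication
\[R_{j_0}\otimes A\to R_{j_0+p}.\]
Since $j_0+p=\iota(p-1)+1$, its surjectivity means that $\nu_R(p)\le\iota(p-1)$. Together with Lemma \ref{l:reduction}, this proves Theorem \ref{t:comin}.

\subsection{Comparison with toric degenerations}\label{ss:toric}

The Pl\"ucker ring of $\Gr(k,n)$ has a Gr\"obner degeneration to the Hibi ring of the poset $[k]\times[n-k]$, which is the toric ring of a Gelfand--Tsetlin polytope. By semicontinuity, the threshold of the Hibi ring bounds that of the Pl\"ucker ring from above. This bound is already too weak for $\Gr(2,5)$.

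\begin{ex}
The monomials of degree $j$ in the Hibi ring of $[2]\times[3]$ are the $2\times3$ arrays with entries in $\{0,\dots,j\}$ and weakly increasing rows and columns. Multiplication is addition of arrays. Consider the monomial
\[(q-1)\begin{pmatrix}1&3&4\\2&3&5\end{pmatrix}\qquad\text{of degree }6(q-1).\]
If it is divisible by the $q$-th power of an array $(x_{ab})$ of degree one, then
\[0=x_{11}=x_{21}=x_{22}=x_{12}=x_{13}=x_{23}=1,\]
because each of the corresponding differences in the given monomial is less than $q$. This is impossible, so the Hibi ring has threshold at least $6$. The Pl\"ucker ring has threshold $5$ for $p\ge3$ by Theorem \ref{t:comin}.
\end{ex}

\section{The square case}

We finally consider $m=n$. Theorem \ref{t:det} (1) gives $c(R_{n,n,n-1})=n(n-1)$. For the other ranks and $p\ge8r(n-r)+2$, Corollary \ref{c:bound} gives
\[1\le\frac{c(R_{n,n,r})}{rn}\le1+\frac{2\sqrt{r(n-r)}+1}{n}.\]
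The upper bound tends to $1$ if $n\to\infty$ with $r$ or $n-r$ fixed. To obtain equality by the proof of Lemma \ref{l:rectangular}, one would need Lemma \ref{l:count} without the term $2\sqrt{rs}$. That statement is false.

\begin{ex}
Let $n=5$, $r=3$, $s=2$, and $i=4$. Take $(u_1,u_2)=(4,0)$ and $(v_1,v_2,v_3)=(3,0,0)$. Then $\sum_bu_b=i$ and $\sum_av_a<i$. However, $u_b+v_a\ge a+b$ holds for the four pairs
\[(a,b)=(1,1),\ (2,1),\ (3,1),\ (1,2).\]
\end{ex}

Thus our weight estimates do not exclude a contribution to $H^4(X,\cN_4)$ for $R_{5,5,3}$. Such a contribution could still cancel between composition factors, or in the spectral sequence of Proposition \ref{p:criterion}. We do not know whether $c(R_{m,n,r})=rm$ holds in all cases.

\end{document}
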